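\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,amsfonts}
\usepackage{enumerate}

\allowdisplaybreaks
\newcommand{\les}{\lesssim}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\mR}{\mathcal R}
\newcommand{\mE}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{rmk}[theorem]{Remark}

\begin{document}

\begin{abstract}
We study the Bochner--Riesz means $(1-H/R^2)_+^\delta$ of the Laplacian $H$ on a manifold of dimension $n\geq 3$ that is Euclidean outside a compact set, possibly with a Dirichlet obstacle. We show that they are uniformly bounded on $L^p$, $1\leq p\leq\infty$, at the endpoint $\delta=n|\frac1p-\frac12|$, with no assumption on the geodesic flow. If the trapping is strong, for instance if the manifold contains a spherical cap larger than a hemisphere, no smaller $\delta$ works. The critical index on $L^1$ is then $\frac n2$ rather than $\frac{n-1}2$, and it is attained. This gives a negative answer to a question of Guillarmou, Hassell and Sikora on spectral multipliers for trapping metrics.
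\end{abstract}

\title[Bochner--Riesz means and trapping]{\textit{Endpoint Bochner--Riesz summability in the presence of trapping}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Let $(M,g)$ be a smooth, connected Riemannian manifold of dimension $n\geq3$ which is the union of a compact set and an end isometric to the exterior of a ball in $\R^n$. We allow $M$ to have a smooth compact boundary. The basic examples are compactly supported perturbations of the Euclidean metric and exterior domains. Let $H=-\Delta_g$, with the Dirichlet condition on $\partial M$. This paper concerns the Bochner--Riesz means
$$
S_R^\delta=(1-H/R^2)_+^\delta,\qquad R>0,\quad \delta\geq0,
$$
and the validity of the bound
\begin{equation}\label{BR}
\sup_{R>0}\|S_R^\delta\|_{p\to p}<\infty .
\end{equation}
The critical index $\delta_M(p)$ is the infimum of those $\delta$ for which \eqref{BR} holds.

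The spectrum of $H$ is purely absolutely continuous. In terms of the outgoing resolvent $\mR(\lambda)=(H-\lambda^2-i0)^{-1}$, the spectral measure of $\sqrt H$ has density
\begin{equation}\label{stone}
E(\lambda)=\frac{\lambda}{\pi i}\big[\mR(\lambda)-\mR(\lambda)^*\big],\qquad\lambda>0.
\end{equation}
We quantify trapping by the growth of this density on compact sets. Let $a\in[0,\infty]$ be the infimum of the numbers $b\geq0$ such that, for every bounded and compactly supported $\chi$,
$$
\|\chi E(\lambda)\chi\|_{2\to2}\leq C_\chi\lambda^b,\qquad \lambda\geq1.
$$
One has $a=0$ when $M$ is nontrapping. The same is true when $\partial M=\emptyset$ and the trapped set is hyperbolic and satisfies the pressure condition of \cite{NZ}. At the other extreme, $a=\infty$ when $H$ has quasimodes of infinite order supported in a fixed compact set, as it does near a generic elliptic closed geodesic, \cite{Ral}. An explicit example with $a=\infty$, see Lemma~\ref{lem:cap}, is $\R^n$ with the metric given in polar coordinates by
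\begin{equation}\label{cap}
g=dt^2+\alpha(t)^2d\omega^2,\qquad \alpha(t)=\sin t\ \text{ for } t\leq\tfrac{3\pi}4,\qquad \alpha(t)=t\ \text{ for }t\geq\pi,
\end{equation}
where $\alpha$ is smooth and positive on $(0,\infty)$.

In what follows $\la x\ra=(1+|x|^2)^{1/2}$ and $|D|=\sqrt{-\Delta}$ on $\R^n$. The symbol $\les$ denotes inequality up to a constant factor, and $\|\cdot\|_{p\to q}$ is the operator norm from $L^p$ to $L^q$. Given $p$, we always set
$$
\gamma=\Big|\frac1p-\frac12\Big| .
$$
We prove the following.

\begin{theorem}\label{thm:main}
Let $n\geq3$ and $1\leq p\leq\infty$.
\begin{enumerate}[i)]
\item For every $M$ as above, \eqref{BR} holds whenever $\delta\geq n\gamma$.
\item If $a=\infty$, then \eqref{BR} holds if and only if $\delta\geq n\gamma$.
\end{enumerate}
\end{theorem}

Thus when $a=\infty$ the Bochner--Riesz problem has a complete answer, for all $p$ and including the endpoint. Part i) was known for $\delta>n\gamma$. To our knowledge the case of equality and the necessity in ii) are new.

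We now describe the background. On $\R^n$ the conjectured critical index is $\max(n\gamma-\frac12,0)$, and for $p\ne2$ the bound \eqref{BR} fails at that index. In the Stein--Tomas range $1\leq p\leq\frac{2(n+1)}{n+3}$ the conjecture follows from an argument of Fefferman and Stein, \cite{Fef,Tom}. Sogge obtained the same index in this range on every closed manifold, \cite{Sog87}, and for $p=1$ on compact manifolds with boundary, \cite{Sog02}. So on a compact manifold the geodesic flow does not affect the index for these $p$. A more general question is whether
\begin{equation}\label{mult}
\sup_{R>0}\|F(\sqrt H/R)\|_{p\to p}\les\|F\|_{L^q_s}\quad\text{for all even $F$ supported in $[-1,1]$},
\end{equation}
where $\|F\|_{L^q_s}=\|(1-\partial^2)^{s/2}F\|_{L^q(\R)}$. Gaussian heat kernel bounds give \eqref{mult} for $q=\infty$ and $s>n\gamma$, see \cite{DOS}, and hence \eqref{BR} for $\delta>n\gamma$. The Euclidean index corresponds to the stronger statement with $q=2$ and $s>n\gamma$.

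Guillarmou, Hassell and Sikora, \cite{GHS}, proved this stronger statement in the Stein--Tomas range on nontrapping asymptotically conic manifolds of dimension $n\geq3$. For trapping metrics they proved it at low energy, and at high energy after inserting a spatial cut-off. They also showed that the restriction estimate behind their proof can fail under elliptic trapping. This does not decide the matter, since compact manifolds satisfy the multiplier theorem and have no such restriction estimate. In the last section of \cite{GHS} they pose the problem of proving or disproving the high energy multiplier theorem in the trapping case. Theorem~\ref{thm:main} disproves it, already for the metric \eqref{cap}. In fact nothing better is true, up to the endpoint, than what Sobolev embedding gives from the case $q=\infty$.

\begin{corollary}\label{cor:mult}
Let $a=\infty$, $p\neq2$ and $2\leq q\leq\infty$. Then \eqref{mult} fails for every $s<n\gamma+\frac1q$.
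\end{corollary}

The failure can be seen on test functions.

\begin{corollary}\label{cor:div}
Let $a=\infty$, $1\leq p<2$ and $(n-1)\gamma<\delta<n\gamma$. Then each $S_R^\delta$ is bounded on $L^p(M)$, but there is a smooth, compactly supported $f$ such that
$$
\limsup_{R\to\infty}\|S_R^\delta f\|_p=\infty .
$$
\end{corollary}

For weaker trapping, the gain over the index $n\gamma$ is comparable to $\gamma/(1+a)$. Part of the next statement requires
\begin{equation}\label{range}
p=1,\qquad\text{or}\qquad \partial M=\emptyset\ \text{ and }\ 1\leq p\leq\tfrac{2(n+1)}{n+3}.
\end{equation}

\begin{theorem}\label{thm:a}
For $1\leq p\leq\infty$ we have
$$
\Big(n-\frac{2n-1}{1+a}\Big)\gamma\leq\delta_M(p)\leq\Big(n-\frac1{1+a}\Big)\gamma .
$$
In particular, for $p\neq2$, $\delta_M(p)=n\gamma$ if and only if $a=\infty$. If $p$ satisfies \eqref{range}, then \eqref{mult} holds with $q=2$ for all $s>n\gamma+\frac12-\frac1{2(1+a)}$.
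\end{theorem}

So on our manifolds the multiplier theorem of \cite{GHS} remains true when $a=0$ and $\partial M=\emptyset$, and loses exactly half a derivative when $a=\infty$. We do not determine the exact index when $0<a<\infty$.

One of our tools is the $L^p$ theory of wave operators, which goes back to Yajima, \cite{Yaj}; see \cite{CMY} for recent endpoint results. Erdo\u{g}an and Green, \cite{EG}, reached $p=1,\infty$ at low energy for $(-\Delta)^m+V$ by factoring the perturbed resolvent through the free one and freezing the product at zero energy. The frozen term is a smooth multiplier of the Laplacian, and the difference vanishes at zero, which makes the Schur test applicable. We adapt their argument to $H$ and track its constant up to frequency $R$. This compares $S_R^\delta$ with its Euclidean counterpart at a cost $e^{CR}$, which disposes of $R\leq1$ and of all time scales beyond $e^{CR}$. There remain $O(R)$ dyadic time scales. We sum them after a subtraction at the singular point of the multiplier, and the resulting factor $R^{1/2}$ is exactly compensated by the local Weyl law. Almost orthogonal decompositions of the Riesz multiplier were used earlier for weak type endpoint bounds, \cite{See,Tao}.

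The lower bounds rest on the factorization \eqref{fact} of the resolvent, together with estimates of Burq, \cite{Bur98,Bur02}, and of Cardoso and Vodev, \cite{CV}. The mechanism is simple. In $\R^n$, a spectral window of width $1/T$ holds at most a fraction $O(1/T)$ of the mass of a function supported in the unit ball, and this is the source of the Euclidean gain of $\frac12$. A state that is trapped for time $T$ has a fixed fraction of its mass in such a window. A suitable multiplier spreads this mass over a ball of radius $T$. The upper bound in Theorem~\ref{thm:a} follows the scheme of \cite{Fef,Sog87,GHS,COSY}.

Section~\ref{sec:res} contains the resolvent estimates and states the two propositions on which the theorems rest. These are proved in Sections~\ref{sec:W} and~\ref{sec:low}. In Section~\ref{sec:main} we deduce the results above. Section~\ref{sec:tech} supplies the lemmas whose proofs were postponed.

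\section{Resolvent Estimates}\label{sec:res}

Multiplying $g$ by a constant does not affect our statements. We may therefore take the end to be $\{|x|>1\}$. We set $r=r(x)=|x|$ there and $r=1$ on the rest of $M$. Let
$$
M_\rho=\{r\leq\rho\},\qquad P=\one_{M_5},\qquad A=\one_{\{1<r\leq4\}} .
$$
We quote the following from \cite[Theorem 1.1]{CV}, which extends \cite{Bur98,Bur02}. With no assumption on trapping, the cut-off resolvent is $O(e^{C\lambda})$ on $L^2$ for large $\lambda$, and it is $O(\lambda^{-1})$ if both cut-offs are supported outside a sufficiently large compact set. The cut-off resolvent is also locally bounded on $(0,\infty)$. So after rescaling once more we have
\begin{equation}\label{CV}
\|P\mR(\lambda)P\|_{2\to2}\leq e^{C\lambda},\qquad\|A\mR(\lambda)A\|_{2\to2}\les\lambda^{-1},\qquad\lambda\geq1.
\end{equation}

We fix two even functions on $\R$. The first, $\vphi$, is smooth with $\one_{[-1,1]}\leq\vphi\leq\one_{[-2,2]}$. The second, $\psi\geq0$, is a Schwartz function with $\psi(0)=1$, $\psi\geq\frac12$ on $[-2,2]$, and $\widehat\psi$ supported in $[-1,1]$.

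Let $J$ be a smooth function with $J=0$ for $r\leq2$ and $J=1$ for $r\geq3$. Multiplication by $J$ carries functions on $\R^n$ to functions on $M$ and back. The role of the potential is played by the first order operator $V=-[\Delta,J]$, whose coefficients are supported in $\{2\leq r\leq3\}$. Let $\mR_0(\lambda)$ be the outgoing resolvent on $\R^n$. If $h\in L^2$ has compact support, uniqueness of outgoing solutions gives the factorization
\begin{equation}\label{fact}
J\mR(\lambda)h=\mR_0(\lambda)\Gamma(\lambda)h,\qquad\Gamma(\lambda)=J+V\mR(\lambda).
\end{equation}
By Caccioppoli's inequality,
\begin{equation}\label{cacc}
\|\Gamma(\lambda)h\|_2\les\|h\|_2+\la\lambda\ra\|A\mR(\lambda)h\|_2 .
\end{equation}

For $\phi\in L^2(S^{n-1})$ define
$$
\mE_0(\lambda)\phi(x)=\frac{\lambda^{\frac{n-1}2}}{(2\pi)^{\frac n2}}\int_{S^{n-1}}e^{i\lambda x\cdot\omega}\phi(\omega)\,d\omega,\qquad\mE(\lambda)=\big(J-\mR(\lambda)V\big)\mE_0(\lambda).
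$$
The spectral density of $|D|$ is $E_0(\lambda)=\mE_0(\lambda)\mE_0(\lambda)^*$. The standard eigenfunction expansion, see for example \cite{Wil,SW}, states that $E(\lambda)=\mE(\lambda)\mE(\lambda)^*$, and that the wave operator
\begin{equation}\label{stat}
W=J-\int_0^\infty\mR(\lambda)VE_0(\lambda)\,d\lambda
\end{equation}
is unitary from $L^2(\R^n)$ to $L^2(M)$, with $F(\sqrt H)=WF(|D|)W^*$. We put
$$
\mu(\lambda)=\|PE(\lambda)P\|_{2\to2}=\|P\mE(\lambda)\|_{2\to2}^2 .
$$
By Lemma~\ref{lem:ext} below, $a$ is the infimum of those $b\geq0$ for which $\mu(\lambda)\les\lambda^b$ on $[1,\infty)$.

The first of our two tools is a quantitative version of \cite[Proposition 2.1]{EG} for $H$.

\begin{prop}\label{prop:W}
For $\Lambda\geq1$ let $W_\Lambda=W\vphi(|D|/\Lambda)$. Then $\|W_\Lambda\|_{p\to p}\leq e^{C\Lambda}$ for all $1\leq p\leq\infty$. Consequently, if $F$ is bounded and supported in $[-\Lambda,\Lambda]$, then
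\begin{equation}\label{transfer}
\|F(\sqrt H)\|_{p\to p}\leq e^{2C\Lambda}\|F(|D|)\|_{p\to p},\qquad1\leq p\leq\infty.
\end{equation}
\end{prop}

The second converts a large value of $\mu$ into a large Bochner--Riesz mean.

\begin{prop}\label{prop:low}
Let $1\leq p<2$ and $0\leq\delta<n\gamma$. There is a constant $C_0$ with the following property. If $\lambda_0\geq4$ and $\mu(\lambda_0)\geq C_0$, then there is a function $f$ supported in $M_6$ such that $\|(1+H)^kf\|_2\les_k\lambda_0^{2k}$ for all $k\geq0$, and
$$
\sup_{R\leq\lambda_0+1}\|S_R^\delta f\|_p\gtrsim\mu(\lambda_0)^{n\gamma-\delta}\,\lambda_0^{-\delta-(n-1)\gamma}.
$$
\end{prop}

Their proofs use some known facts about the free operators. With $\rho=|x-z|$, we have for all $k\geq0$, see \cite[Section 2]{EG},
\begin{align}
\big|(\lambda\partial_\lambda)^k\big[e^{-i\lambda\rho}\mR_0(\lambda)(x,z)\big]\big|&\les\rho^{2-n}\la\lambda\rho\ra^{\frac{n-3}2},\label{free1}\\
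\big|(\lambda\partial_\lambda)^k\big[\mR_0(\lambda)-\mR_0(0)\big](x,z)\big|&\les\lambda\rho^{3-n}\qquad\text{if }\lambda\rho\les1.\label{free2}
\end{align}
The kernel is $\rho^{2-n}$ times a function of $\lambda\rho$, so a derivative in $x$ costs at most a factor $\rho^{-1}\la\lambda\rho\ra$. Next let $\lambda\geq1$, and let $h$ be supported in $\{|x|\leq5\}$. The estimates of Agmon and H\"ormander, \cite{AH}, give for $\rho\geq1$
\begin{equation}\label{AH}
\|\mE_0(\lambda)\phi\|_{L^2(|x|\leq\rho)}\les\rho^{\frac12}\|\phi\|_2,\qquad\|\mR_0(\lambda)h\|_{L^2(|x|\leq\rho)}\les\lambda^{-1}\rho^{\frac12}\|h\|_2 .
\end{equation}
For $p=\frac{2(n+1)}{n+3}$, the Stein--Tomas theorem, \cite{Tom}, and the dual of the resolvent estimate of Ruiz and Vega, \cite{RV}, give
\begin{equation}\label{ST}
\|\mE_0(\lambda)\phi\|_{p'}\les\lambda^{n\gamma-\frac12}\|\phi\|_2,\qquad\|\mR_0(\lambda)h\|_{p'}\les\lambda^{n\gamma-\frac32}\|h\|_2 .
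\end{equation}

The next two lemmas are the counterparts for $H$ of \eqref{free1}, \eqref{free2} and \eqref{ST}. We prove them in Section~\ref{sec:tech}. Let $Y$ be the Banach space of $C^n$ functions supported in $\{2\leq r\leq3\}$.

\begin{lemma}\label{lem:R}
Let $x\in M$, $r=r(x)$ and $\|h\|_Y\leq1$. The limit $\mR(0)h(x)$ exists, and for all $k\geq0$
\begin{align}
\big|(\lambda\partial_\lambda)^k\big[e^{-i\lambda r}\mR(\lambda)h(x)\big]\big|&\les_k e^{C_k\lambda}r^{2-n}\la\lambda r\ra^{\frac{n-3}2},\qquad\lambda>0,\label{pert1}\\
\big|(\lambda\partial_\lambda)^k\big[\mR(\lambda)h(x)-\mR(0)h(x)\big]\big|&\les_k\lambda r^{3-n},\qquad0<\lambda r\leq1.\label{pert2}
\end{align}
\end{lemma}

\begin{lemma}\label{lem:cluster}
If $p$ satisfies \eqref{range}, then
\begin{align}
\|\one_{[\lambda,\lambda+1]}(\sqrt H)\|_{p\to2}^2&\les\la\lambda\ra^{2n\gamma-1},\qquad\lambda\geq0,\label{cluster}\\
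\|\mE(\lambda)\|_{2\to p'}^2&\les\lambda^{2n\gamma-1}(1+\mu(\lambda)),\qquad\lambda\geq1.\label{restr}
\end{align}
\end{lemma}

We end the section with two estimates on the Euclidean end that do not see the trapping.

\begin{lemma}\label{lem:ext}
Let $\lambda\geq1$, $\|\phi\|_2=1$ and $u=\mE(\lambda)\phi$. On $\{r\geq3\}$ we have $u=\mE_0(\lambda)\phi-\mR_0(\lambda)\tilde h$, where $\tilde h$ is supported in $\{|x|\leq3\}$ and $\|\tilde h\|_2\les\lambda$. Moreover,
$$
\|u\|_{L^2(1<r\leq\rho)}^2\les\rho,\qquad\rho\geq1.
$$
\end{lemma}

\begin{proof}
Let $h=V\mE_0(\lambda)\phi$, so that $u=J\mE_0(\lambda)\phi-\mR(\lambda)h$. By \eqref{AH}, applied to $\phi$ and to $\omega_j\phi$, we have $\|h\|_2\les\lambda$. Since $h=Ah$, \eqref{CV} gives $\|A\mR(\lambda)h\|_2\les1$. The first claim now follows from \eqref{fact} and \eqref{cacc} with $\tilde h=\Gamma(\lambda)h$. The second follows from \eqref{AH}, together with the bound on $A\mR(\lambda)h$ in the region $1<r\leq3$.
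\end{proof}

\begin{lemma}\label{lem:far}
Let $\lambda\geq3$ and $T\geq2$. If $f=Pf$ and $\|f\|_2=1$, then
$$
\big|\vphi\big(T(\sqrt H-\lambda)\big)f(x)\big|\les T^{-\frac12}\Big(\frac\lambda r\Big)^{\frac{n-1}2},\qquad r=r(x)\geq6.
$$
\end{lemma}

\begin{proof}
We first use Kato's smoothing argument, \cite{Kato}, to show that
\begin{equation}\label{kato}
\int_{\lambda-1}^{\lambda+1}\|A\mR(\tau)f\|_2^2\,d\tau\les\lambda^{-2}.
\end{equation}
By the spectral theorem, the part of $f$ with spectrum outside $[\lambda-2,\lambda+2]$ contributes $O(\lambda^{-1})$ to $\|A\mR(\tau)f\|_2$. The other part contributes
$$
\int_{\lambda-2}^{\lambda+2}\frac{AE(t)f}{t^2-\tau^2-i0}\,dt .
$$
Since $E(t)\geq0$, \eqref{stone} and \eqref{CV} give
$$
\|AE(t)f\|_2^2\leq\|AE(t)A\|_{2\to2}\la E(t)f,f\ra\les\la E(t)f,f\ra ,
$$
and $\int_0^\infty\la E(t)f,f\ra\,dt=1$. The Cauchy transform is bounded on $L^2$ functions with values in a Hilbert space. Applying it in the variables $t^2$ and $\tau^2$ proves \eqref{kato}.

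By \eqref{cacc} it follows that $\int_{\lambda-1}^{\lambda+1}\|\Gamma(\tau)f\|_2^2\,d\tau\les1$. The function $\Gamma(\tau)f$ is supported in $\{|x|\leq5\}$. So for $r\geq6$ and $|\tau-\lambda|\leq1$, \eqref{fact} and \eqref{free1} give
$$
\tau|\mR(\tau)f(x)|\les(\lambda/r)^{\frac{n-1}2}\|\Gamma(\tau)f\|_2 .
$$
We treat $\mR(\tau)^*f=\overline{\mR(\tau)\bar f}$ in the same way. Now integrate \eqref{stone} against $\vphi(T(\tau-\lambda))$ and apply the Cauchy--Schwarz inequality in $\tau$.
\end{proof}

\section{Proof of Proposition~\ref{prop:W}}\label{sec:W}

Following \cite{EG}, we bound the integrals of the absolute value of the kernel in each variable, uniformly in the other. The Schur test then covers all $1\leq p\leq\infty$ at once. In this section only, implicit constants may be of size $e^{C\Lambda}$.

\begin{proof}[Proof of Proposition~\ref{prop:W}]
The operator $J\vphi(|D|/\Lambda)$ is uniformly bounded on $L^p$. By \eqref{stat} it remains to consider
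$$
K(x,y)=\int_0^\infty\vphi(\lambda/\Lambda)\big[\mR(\lambda)h_y(\lambda)\big](x)\,d\lambda,\qquad x\in M,\quad y\in\R^n,
$$
where $h_y(\lambda)=VE_0(\lambda)(\cdot,y)\in Y$. Explicitly,
$$
h_y(\lambda)(z)=\frac{\lambda^{n-1}}{(2\pi)^n}\int_{S^{n-1}}e^{-i\lambda y\cdot\omega}\,V_z\big(e^{i\lambda z\cdot\omega}\big)\,d\omega .
$$
The $Y$-valued amplitude $V_z(e^{i\lambda z\cdot\omega})$, and its derivatives under $\partial_\omega$ and $\lambda\partial_\lambda$, are bounded by powers of $\la\lambda\ra$. Stationary phase with parameter $\lambda|y|$ therefore gives, for $0<\lambda\leq2\Lambda$ and $k\leq n$,
$$
h_y(\lambda)=\sum_\pm e^{\pm i\lambda|y|}h_y^\pm(\lambda),\qquad\|(\lambda\partial_\lambda)^kh_y^\pm(\lambda)\|_Y\les\lambda^{n-1}\la\lambda y\ra^{-\frac{n-1}2}.
$$

For dyadic $\sigma\leq4\Lambda$, let $K_\sigma$ be the kernel obtained by inserting $\vphi(\lambda/\sigma)-\vphi(2\lambda/\sigma)$ in the integral, so that $K=\sum_\sigma K_\sigma$. Write $r=r(x)$. The phases are $\lambda(r\pm|y|)$. We estimate directly when $\sigma|r\pm|y||\leq1$ and integrate by parts $n$ times otherwise. By \eqref{pert1},
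$$
|K_\sigma(x,y)|\les\frac{\sigma^nr^{2-n}\la\sigma r\ra^{\frac{n-3}2}}{\la\sigma y\ra^{\frac{n-1}2}\la\sigma(r-|y|)\ra^{n}} .
$$
We pass to polar coordinates and use $\int_0^\infty\la t\ra^{\frac{n-1}2}\la t-\tau\ra^{-n}dt\les\la\tau\ra^{\frac{n-1}2}$. This yields
\begin{equation}\label{schur}
\int_M|K_\sigma(x,y)|\,dx\les\sigma^{n-2}+\sigma^n,\qquad\int_{\R^n}|K_\sigma(x,y)|\,dy\les r^{2-n}\la\sigma r\ra^{n-2},
\end{equation}
where the term $\sigma^n$ comes from the compact set $M_1$. As $n\geq3$, the first bound is summable in $\sigma$. Hence $\sup_y\int|K(x,y)|\,dx\les1$.

The second bound in \eqref{schur} is not summable as $\sigma\to0$, and here we freeze the resolvent. Fix $x$ and write
$$
\mR(\lambda)=\big(1-\vphi(2\lambda r)\big)\mR(\lambda)+\vphi(2\lambda r)\big[\mR(\lambda)-\mR(0)\big]+\vphi(2\lambda r)\mR(0).
$$
The cut-offs have bounded derivatives under $\lambda\partial_\lambda$, so they do not affect \eqref{schur}. The first term involves only $\sigma\geq\frac1{4r}$. Its contribution to $\int|K|\,dy$ is therefore $\les\sum_{\sigma\leq4\Lambda}\sigma^{n-2}\les1$. The second term involves only $\sigma\leq\frac2r$, and by \eqref{pert2} it satisfies \eqref{pert1} with an extra factor $\lambda r$. Its contribution is $\les\sum_{\sigma\leq2/r}\sigma r\les1$.

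In the third term $\vphi(\lambda/\Lambda)=1$, and the $\lambda$ integral can be evaluated. The result is
$$
\big[\mR(0)Vk_r(\cdot-y)\big](x),
$$
where $k_r$ is the convolution kernel of $\vphi(2r|D|)$. Since $\vphi(|\xi|)$ is a Schwartz function and $r\geq1$, every derivative of $k_r(z-y)$ in $z$ is $O(r^{-n}\la y/r\ra^{-n-1})$ for $|z|\leq3$. By \eqref{pert1}, in the limit $\lambda\to0$, the third term obeys the same bound. Its integral in $y$ is $\les1$. This proves the estimate for $W_\Lambda$, and also for $W_\Lambda^*$.

Finally, if $F$ is supported in $[-\Lambda,\Lambda]$, then $F(\sqrt H)=W_\Lambda F(|D|)W_\Lambda^*$. This gives \eqref{transfer}.
\end{proof}

\section{Proof of Proposition~\ref{prop:low}}\label{sec:low}

For an interval $I\subset[1,\infty)$ define
$$
\Theta(I)=\|P\one_I(\sqrt H)P\|_{2\to2}=\|P\one_I(\sqrt H)\|_{2\to2}^2 .
$$
This set function is monotone and subadditive, and $\Theta(I)\leq\int_I\mu$. Since $\mu$ is locally bounded, $\Theta(I)$ depends continuously on the endpoints of $I$. We write $I(\lambda,\ell)=[\lambda-\ell,\lambda+\ell]$.

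\begin{proof}[Proof of Proposition~\ref{prop:low}]
Put $\mu_0=\mu(\lambda_0)$, which we may assume to be large. We begin by showing that, for a suitable constant $C_1$,
\begin{equation}\label{window}
\Theta(I_0)\geq\tfrac14,\qquad I_0=I(\lambda_0,C_1/\mu_0).
\end{equation}
Choose $u=\mE(\lambda_0)\phi$ with $\|\phi\|_2=1$ and $\|Pu\|_2^2\geq\mu_0/2$. Let $w=\vphi(r/\rho)u$, where $\rho=\eps\mu_0\geq10$. If the constant $\eps$ is small, Lemma~\ref{lem:ext} gives
$$
\|w\|_2^2\leq\|Pu\|_2^2+C\rho\leq2\|Pw\|_2^2 .
$$
The function $w$ lies in the domain of $H$, and $(H-\lambda_0^2)w=-[\Delta,\vphi(r/\rho)]u$. By Caccioppoli's inequality and Lemma~\ref{lem:ext}, this has $L^2$ norm $\les\lambda_0\rho^{-1/2}$. Hence
$$
\|(\sqrt H-\lambda_0)w\|_2\leq\lambda_0^{-1}\|(H-\lambda_0^2)w\|_2\les\mu_0^{-\frac12}\les\mu_0^{-1}\|w\|_2 .
$$
If $C_1$ is large, Chebyshev's inequality gives $\|w-\one_{I_0}(\sqrt H)w\|_2\leq\frac15\|w\|_2$. Therefore
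$$
\|P\one_{I_0}(\sqrt H)w\|_2\geq\big(\tfrac1{\sqrt2}-\tfrac15\big)\|w\|_2\geq\tfrac12\|w\|_2,
$$
which is \eqref{window}.

A multiplier adapted to $I_0$ need not move any appreciable mass out of $M_5$, because $I_0$ may contain states that live much longer than $\mu_0$. We therefore pass to a nearby window that is essentially the shortest of its kind. Let $\kappa=\frac1{64}$. For $|\tau-\lambda_0|\leq1$, let $\ell(\tau)$ be the least $\ell$ with $\Theta(I(\tau,\ell))\geq\kappa$. Then $\ell$ is positive and $1$-Lipschitz, $\Theta(I(\tau,\ell(\tau)))=\kappa$, and
$$
\ell(\lambda_0)\leq C_1/\mu_0\leq\tfrac16 .
$$
As in Ekeland's variational principle, let $\lambda$ minimize $\ell(\tau)+\frac14|\tau-\lambda_0|$ over $|\tau-\lambda_0|\leq1$, and put $T=1/\ell(\lambda)$. Comparison with $\tau=\lambda_0$ shows that
\begin{equation}\label{T}
T\geq\frac1{\ell(\lambda_0)}\geq\frac{\mu_0}{C_1},\qquad|\lambda-\lambda_0|\leq4\ell(\lambda_0).
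\end{equation}
In particular $I(\lambda,2/T)\subset I(\lambda_0,1)$. For $\tau\in I(\lambda,2/T)$, minimality gives
$$
\ell(\tau)\geq\ell(\lambda)-\tfrac14|\tau-\lambda|\geq\frac1{2T}.
$$
Dividing $I(\lambda,2/T)$ into four intervals of length $1/T$, we conclude that
$$
\Theta(I(\lambda,1/T))=\kappa,\qquad\Theta(I(\lambda,2/T))\leq4\kappa .
$$

Let $B=\vphi(T(\sqrt H-\lambda))$. The last display implies $\|BP\|_{2\to2}^2=\|PB^2P\|_{2\to2}\geq\kappa$ and $\|PBP\|_{2\to2}\leq4\kappa$. Thus
$$
\|(1-P)BP\|_{2\to2}^2\geq\kappa-16\kappa^2=\tfrac34\kappa .
$$
Choose $f_0=Pf_0$ with $\|f_0\|_2=1$ and $\|(1-P)Bf_0\|_2^2\geq\kappa/2$. By Lemma~\ref{lem:ext}, for every $\rho\geq5$,
$$
\|\one_{\{5<r\leq\rho\}}B\|_{2\to2}^2\leq\int_{I(\lambda,2/T)}\|\one_{\{5<r\leq\rho\}}\mE(\tau)\|_{2\to2}^2\,d\tau\les\frac\rho T .
$$
So there is a constant $c>0$ such that $\int_{r>cT}|Bf_0|^2\geq\kappa/4$. By \eqref{T} we may assume $cT\geq6$. On the set $r>cT$, Lemma~\ref{lem:far} gives $|Bf_0|^2\les\lambda^{n-1}T^{-n}$. It follows that
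$$
1\les\|Bf_0\|_p^p\,\big(\lambda^{n-1}T^{-n}\big)^{1-\frac p2},
$$
that is,
\begin{equation}\label{big}
\|Bf_0\|_p\gtrsim T^{n\gamma}\lambda^{-(n-1)\gamma}.
\end{equation}

It remains to express $Bf_0$ through Bochner--Riesz means of a smooth function. Set
$$
f=\psi(\sqrt H/\lambda)f_0,\qquad G(\tau)=\frac{\vphi(T(\tau-\lambda))}{\psi(\tau/\lambda)},
$$
so that $Bf_0=G(\sqrt H)f$. By finite speed of propagation $f$ is supported in $M_6$, and by the spectral theorem $\|(1+H)^kf\|_2\les_k\lambda^{2k}$.

The function $t\mapsto G(\sqrt t)$ is a smooth bump adapted to an interval of length comparable to $d=\lambda/T$ around $\lambda^2$. Let $G_\delta$ be its Weyl derivative of order $\delta+1$. Then $G_\delta(t)=0$ for $t>(\lambda_0+1)^2$, and by scaling
$$
|G_\delta(t)|\les d^{-\delta-1}\big\la(t-\lambda^2)/d\big\ra^{-\delta-2}.
$$
The inversion formula $G(\tau)=c_\delta\int_0^\infty(t-\tau^2)_+^\delta G_\delta(t)\,dt$, $\tau\geq0$, gives
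$$
Bf_0=c_\delta\int_0^{(\lambda_0+1)^2}t^\delta G_\delta(t)\,S_{\sqrt t}^\delta f\,dt .
$$
Since $\lambda^{2\delta}d^{-\delta}=(\lambda T)^\delta$, we obtain
$$
\|Bf_0\|_p\les(\lambda T)^\delta\sup_{R\leq\lambda_0+1}\|S_R^\delta f\|_p .
$$
We combine this with \eqref{big} and \eqref{T}, and use $\delta<n\gamma$, to finish the proof.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and \ref{thm:a}}\label{sec:main}

For $y\in M$ let $d\nu_y(\lambda)=E(\lambda)(y,y)\,d\lambda$. The kernel of $F(\sqrt H)$ then satisfies $\|F(\sqrt H)(\cdot,y)\|_2^2=\int|F|^2d\nu_y$, and the case $p=1$ of \eqref{cluster} reads
\begin{equation}\label{weyl}
\nu_y([\lambda,\lambda+1])\les\la\lambda\ra^{n-1},\qquad\lambda\geq0,\quad y\in M.
\end{equation}
Suppose that $F$ is an even Schwartz function with $\widehat F$ supported in $[-\rho,\rho]$. By finite speed of propagation, the kernel of $F(\sqrt H)$ is supported within distance $\rho$ of the diagonal. Balls of radius $\rho$ in $M$ have volume comparable to $\rho^n$. Hence
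\begin{equation}\label{fs1}
\int_M|F(\sqrt H)(x,y)|\,dx\les\rho^{\frac n2}\Big(\int|F|^2d\nu_y\Big)^{\frac12}.
\end{equation}
Applying H\"older's inequality on a cover by such balls, whose doubles have bounded overlap, gives in the same way
\begin{equation}\label{fsp}
\|F(\sqrt H)\|_{p\to p}\les\rho^{n\gamma}\|F(\sqrt H)\|_{p\to2},\qquad1\leq p\leq2.
\end{equation}
For an even function $F$, we denote by $F_j$ its Littlewood--Paley pieces,
$$
\widehat{F_0}=\vphi\widehat F,\qquad\widehat{F_j}=\big(\vphi(2^{-j}\cdot)-\vphi(2^{1-j}\cdot)\big)\widehat F,\quad j\geq1.
$$
Thus \eqref{fs1} and \eqref{fsp} apply to $F_j(\cdot/R)$ with $\rho=2^{j+1}/R$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We claim that for complex $\delta$
\begin{equation}\label{endpoint}
\sup_{R>0}\|S_R^\delta\|_{1\to1}\les\la\delta\ra^C\qquad\text{if }\operatorname{Re}\delta=\frac n2 .
\end{equation}
Since $\|S_R^\delta\|_{2\to2}\leq1$ for $\operatorname{Re}\delta\geq0$, Stein's interpolation theorem and duality then give \eqref{BR} for $\delta=n\gamma$ and all $p$. A mean of higher order is an average of means of order $n\gamma$, so i) follows.

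Let $m(t)=(1-t^2)_+^\delta$ with $\operatorname{Re}\delta=\frac n2$. We suppress the factors $\la\delta\ra^C$. By Lemma~\ref{lem:dec}, $m=\sum_{j\geq0}\tilde m_j$, where $\tilde m_j$ is even, has Fourier transform supported in $[-2^{j+1},2^{j+1}]$, and satisfies
\begin{equation}\label{mj}
|\tilde m_j(t)|\les2^{-\frac{jn}2}\beta\big(2^j(t-1)\big)\quad\text{for }t\geq0,\qquad\beta(t)=|t|\la t\ra^{-n-1}.
\end{equation}
The Euclidean case of \eqref{fs1} gives $\|\tilde m_j(|D|/R)\|_{1\to1}\les2^{-j/2}$. So by Proposition~\ref{prop:W},
\begin{equation}\label{tail}
\|(\vphi\tilde m_j)(\sqrt H/R)\|_{1\to1}\les e^{CR}\,2^{-\frac j2}.
\end{equation}
As $m=\vphi m$, summing in $j$ proves \eqref{endpoint} for $R\leq1$.

Now let $R\geq1$. By \eqref{tail} there is a constant $C_2$ such that the terms with $j>C_2R$ have bounded sum. The operator $\vphi(\sqrt H/R)$ is uniformly bounded on $L^1$; this follows from \eqref{fs1} and \eqref{weyl}, since $|\vphi_j(t)|\les2^{-jn}\la t\ra^{-n}$. It therefore suffices to bound $\sum_{j\leq C_2R}\tilde m_j(\sqrt H/R)$. By \eqref{fs1} and \eqref{mj},
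$$
\int_M|\tilde m_j(\sqrt H/R)(x,y)|\,dx\les R^{-\frac n2}X_j(y),\qquad X_j(y)^2=\int\beta\Big(\frac{2^j}R(\lambda-R)\Big)^2d\nu_y(\lambda).
$$
If $2^j\leq R$, we use $\beta(t)\leq\la t\ra^{-n}$ and \eqref{weyl} to get $X_j(y)^2\les R^n2^{-j}$. These terms have bounded sum. For the others we use the vanishing of $\beta$ at the origin, which gives
$$
\sum_{2^j>R}\beta\Big(\frac{2^j}R(\lambda-R)\Big)^2\les\la\lambda-R\ra^{-2n}.
$$
By \eqref{weyl} it follows that $\sum_{2^j>R}X_j(y)^2\les R^{n-1}$. There are $O(R)$ indices left, so the Cauchy--Schwarz inequality yields
$$
R^{-\frac n2}\sum_{2^j>R,\ j\leq C_2R}X_j(y)\les R^{-\frac n2}R^{\frac12}R^{\frac{n-1}2}=1,
$$
uniformly in $y$. This proves \eqref{endpoint}.

For ii), suppose that \eqref{BR} holds with $0\leq\delta<n\gamma$. By duality we may take $p<2$. The function $f$ in Proposition~\ref{prop:low} has $\|f\|_p\les1$. Hence $\mu(\lambda)^{n\gamma-\delta}\les\lambda^{\delta+(n-1)\gamma}$ for $\lambda\geq4$, and so
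\begin{equation}\label{abound}
1+a\leq\frac{(2n-1)\gamma}{n\gamma-\delta}.
\end{equation}
In particular $a<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:a}]
The lower bound for $\delta_M(p)$ is a restatement of \eqref{abound}.

We next prove \eqref{mult} with $q=2$ for $p$ satisfying \eqref{range}. On $\R^n$ it holds for all $s>n\gamma$, by \eqref{fsp} and the Stein--Tomas theorem. So \eqref{transfer} takes care of $R\leq1$. Let $R\geq1$ and $\|F\|_{L^2_s}=1$, so that $\|F_j\|_2\les2^{-js}$. For $t\geq2$ we have $|F_j(t)|\les_N(2^jt)^{-N}$ for every $N$. By \eqref{cluster}, the part of $F_j(\sqrt H/R)$ with spectrum above $2R$ has $L^p\to L^2$ norm $\les_NR^{n\gamma}2^{-jN}$.

Let $U_j$ be the remaining part. We estimate it in two ways. On an interval $I$ of length $1/R$ one has $\sup_I|F_j|^2\leq\int_I(R|F_j|^2+2|F_jF_j'|)$, and $\|F_j'\|_2\les2^j\|F_j\|_2$. So \eqref{cluster} and orthogonality give
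$$
\|U_j\|_{p\to2}^2\les R^{2n\gamma}\big(1+2^j/R\big)\|F_j\|_2^2 .
$$
If $a<b<\infty$, we also have
$$
\|U_j\|_{p\to2}^2\les R^{2n\gamma-1+b}\int_0^{2R}|F_j(\lambda/R)|^2\,d\lambda\leq R^{2n\gamma+b}\|F_j\|_2^2 .
$$
Here we used \eqref{restr} for $\lambda\geq1$. For $\lambda\leq1$ we used that, when $G$ is supported in $[0,1]$,
$$
\|G(\sqrt H)f\|_2=\|G(|D|)W_1^*f\|_2\les\|G\|_2\|f\|_p,
$$
by Proposition~\ref{prop:W} and the Stein--Tomas theorem. Since $\min(2^j/R,R^b)\leq2^{jb/(1+b)}$, \eqref{fsp} now gives
$$
\|F_j(\sqrt H/R)\|_{p\to p}\les2^{j\left(n\gamma+\frac b{2(1+b)}-s\right)}.
$$
When $a=\infty$, the first estimate alone gives this with $\frac b{1+b}$ replaced by $1$. For $s$ as in the theorem, and $b$ close to $a$, the sum over $j$ converges.

The function $(1-t^2)_+^\delta$ lies in $L^2_s$ for $s<\operatorname{Re}\delta+\frac12$, with a norm that grows polynomially in $\operatorname{Im}\delta$. So the means are uniformly bounded on $L^1$ for $\operatorname{Re}\delta>\frac n2-\frac1{2(1+a)}$. Interpolation with $L^2$ and duality give the upper bound for $\delta_M(p)$.
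\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:mult} and \ref{cor:div}]
If $s<n\gamma+\frac1q$, choose $\delta$ with $\max(0,s-\frac1q)<\delta<n\gamma$. Then $(1-t^2)_+^\delta\in L^q_s$, and \eqref{mult} would contradict Theorem~\ref{thm:main}. This proves Corollary~\ref{cor:mult}.

For $\delta>(n-1)\gamma$ the Euclidean means are bounded on $L^p$. By \eqref{transfer}, $\sup_{R\leq\Lambda}\|S_R^\delta\|_{p\to p}$ is then finite for every $\Lambda$. Consider the Fr\'echet space of functions supported in $M_6$ for which all the norms $\|(1+H)^kf\|_2$ are finite. Its elements are smooth. If $\limsup_{R\to\infty}\|S_R^\delta f\|_p$ were finite for each of them, the Banach--Steinhaus theorem would give
$$
\sup_{R>0}\|S_R^\delta f\|_p\les\|(1+H)^kf\|_2
$$
for some $k$. By Proposition~\ref{prop:low}, $\mu$ would be polynomially bounded, contrary to $a=\infty$.
\end{proof}

\begin{rmk}
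For the metric \eqref{cap} and $0\leq\delta<n\gamma$, Proposition~\ref{prop:low} and Lemma~\ref{lem:cap} give $\sup_{R\leq\Lambda}\|S_R^\delta\|_{p\to p}\geq e^{c\Lambda}$ for large $\Lambda$. Taking $\delta>(n-1)\gamma$, we see that the exponential growth in \eqref{transfer} cannot be avoided for any $p\neq2$.
\end{rmk}

\section{Technical Lemmas}\label{sec:tech}

We now prove Lemmas~\ref{lem:R} and \ref{lem:cluster}. After that we construct the decomposition \eqref{mj} and treat the example \eqref{cap}.

\begin{proof}[Proof of Lemma~\ref{lem:R}]
Since $n\geq3$, the inequalities of Hardy and Poincar\'e give $\|u\|_{L^2(M_\rho)}\les_\rho\|\nabla u\|_2$ for test functions $u$. So for $h\in L^2(M_5)$ the Dirichlet problem $Hu=h$ has a unique solution in the homogeneous energy space. We call it $\mR(0)h$. The formulas \eqref{fact} and \eqref{cacc} remain valid at $\lambda=0$.

We use a standard gluing construction. Fix $\lambda_0\geq0$. For $h\in L^2(M_5)$ let $u=\mR(\lambda_0)h$ and $\tilde h=\Gamma(\lambda_0)h$, so that $Ju=\mR_0(\lambda_0)\tilde h$. Let $J_0$ be smooth, supported in $\{r>1\}$, and equal to $1$ near $\{r\geq2\}$. For $\lambda>0$ set
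$$
Q(\lambda)h=(1-J)u+J_0\mR_0(\lambda)\tilde h=u+J_0\big[\mR_0(\lambda)-\mR_0(\lambda_0)\big]\tilde h .
$$
This function is outgoing at frequency $\lambda$ and satisfies the boundary condition. Using $[\Delta,J_0]Ju=0$, we find that $(H-\lambda^2)Q(\lambda)h=h+L(\lambda)h$, where
$$
L(\lambda)h=(\lambda_0^2-\lambda^2)(1-J)u-[\Delta,J_0]\big[\mR_0(\lambda)-\mR_0(\lambda_0)\big]\tilde h .
$$
The operator $L(\lambda)$ acts on $L^2(M_5)$, and it tends to zero in norm as $\lambda\to\lambda_0$. By uniqueness of outgoing solutions,
\begin{equation}\label{neumann}
\mR(\lambda)=Q(\lambda)\big(1+L(\lambda)\big)^{-1}\quad\text{on }L^2(M_5),\text{ for $\lambda$ near }\lambda_0 .
\end{equation}

In particular $P\mR(\lambda)P$ is smooth on $(0,\infty)$. If $\lambda_0\geq1$, then by \eqref{CV}, \eqref{cacc} and \eqref{free1}, each derivative of $PQ$ and of $L$ at $\lambda=\lambda_0$ has norm $O(e^{C\lambda_0})$. As $L(\lambda_0)=0$, differentiating \eqref{neumann} at $\lambda_0$ gives an exponential bound for each derivative of $P\mR P$. If $\lambda_0=0$, we use \eqref{free2} and the corresponding gradient bound $\lambda\rho^{2-n}$, both of which are locally integrable. They show that $L(\lambda)$ and $P[Q(\lambda)-\mR(0)]$ are $O(\lambda)$ in norm, together with all their derivatives under $\lambda\partial_\lambda$. Altogether,
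\begin{align*}
\|(\lambda\partial_\lambda)^kP\mR(\lambda)P\|_{2\to2}&\les_k e^{C_k\lambda},\qquad\lambda>0,\\
\|(\lambda\partial_\lambda)^kP[\mR(\lambda)-\mR(0)]P\|_{2\to2}&\les_k\lambda,\qquad0<\lambda\leq1.
\end{align*}

Now let $h\in Y$. We have $H\mR(\lambda)h=h+\lambda^2\mR(\lambda)h$ and $H[\mR(\lambda)-\mR(0)]h=\lambda^2\mR(\lambda)h$. We apply $(\lambda\partial_\lambda)^k$ to these equations and use elliptic regularity up to the boundary. This upgrades both estimates to bounds from $Y$ to $C^1(M_4)$, at the cost of powers of $\la\lambda\ra$. It proves the lemma for $r\leq4$. It also gives the same two bounds for $\Gamma(\lambda)$ and $\Gamma(\lambda)-\Gamma(0)$ as maps from $Y$ to bounded functions supported in $\{|z|\leq3\}$.

For $r>4$ we use \eqref{fact}. When $|z|\leq3$ we have $|x-z|\approx r$ and $\big||x-z|-r\big|\leq3$, so \eqref{free1} implies \eqref{pert1}. For \eqref{pert2} we write
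$$
\mR_0(\lambda)\Gamma(\lambda)-\mR_0(0)\Gamma(0)=\big[\mR_0(\lambda)-\mR_0(0)\big]\Gamma(\lambda)+\mR_0(0)\big[\Gamma(\lambda)-\Gamma(0)\big].
$$
By \eqref{free2}, the two terms contribute $\lambda r^{3-n}$ and $\lambda r^{2-n}$ respectively.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cluster}]
The operator $\Psi_\lambda=\psi(\sqrt H-\lambda)+\psi(\sqrt H+\lambda)$ is a superposition of the operators $\cos(t\sqrt H)$ with $|t|\leq1$. So $\Psi_\lambda(1-P)$ agrees with the corresponding operator on $\R^n$. Likewise, $\Psi_\lambda P$ agrees with the corresponding operator on the compact manifold obtained by cutting $M$ along the boundary of $[-10,10]^n$ and identifying opposite faces. The estimate \eqref{cluster} holds on $\R^n$ by the Stein--Tomas theorem. It holds on closed manifolds for $1\leq p\leq\frac{2(n+1)}{n+3}$ by \cite{Hor,Sog88}, and for the Dirichlet Laplacian on a compact manifold with boundary for $p=1$ by \cite{Sog02}. Summing over unit intervals, we get
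$$
\|\Psi_\lambda\|_{p\to2}=\|\Psi_\lambda\|_{2\to p'}\les\la\lambda\ra^{n\gamma-\frac12}.
$$
Since $\psi\geq0$, and $\psi\geq\frac12$ on $[0,1]$, this implies \eqref{cluster} on $M$.

Let $u=\mE(\lambda)\phi$ with $\|\phi\|_2=1$ and $\lambda\geq1$. As $\cos(t\lambda)u$ solves the wave equation, $(1+\psi(2\lambda))u=\Psi_\lambda(\one_{M_7}u)$ on $M_5$. By Lemma~\ref{lem:ext},
$$
\|Pu\|_{p'}\les\lambda^{n\gamma-\frac12}\|u\|_{L^2(M_7)}\les\lambda^{n\gamma-\frac12}(1+\mu(\lambda))^{\frac12}.
$$
On $\{r>5\}$ we use the representation in the same lemma. It gives $\|(1-P)u\|_{p'}\les\lambda^{n\gamma-\frac12}$ for $p=1$ by \eqref{free1} and the Cauchy--Schwarz inequality, and for $p=\frac{2(n+1)}{n+3}$ by \eqref{ST}. H\"older's inequality covers the exponents in between.
\end{proof}

\begin{lemma}\label{lem:dec}
Let $\operatorname{Re}\delta=\frac n2$ and $m(t)=(1-t^2)_+^\delta$. Then $m=\sum_{j\geq0}\tilde m_j$ uniformly on $\R$, where $\tilde m_j$ is an even Schwartz function whose Fourier transform is supported in $[-2^{j+1},2^{j+1}]$, and \eqref{mj} holds with a constant $O(\la\delta\ra^C)$.
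\end{lemma}

\begin{proof}
We again suppress powers of $\la\delta\ra$. The Littlewood--Paley pieces of $m$ satisfy
\begin{equation}\label{LP}
|m_j(t)|\les2^{-\frac{jn}2}\la2^j(t-1)\ra^{-n},\qquad t\geq0.
\end{equation}
To see this, write $m=\sum_{k\geq0}m^{(k)}$, where $m^{(k)}$ is supported in $\{1-|t|\approx2^{-k}\}$ and $|\partial^lm^{(k)}|\les2^{k(l-\frac n2)}$ for $l\leq2n$. If $k\geq j$, the size and support of $m^{(k)}$ show that it contributes at most $2^{j-k}2^{-\frac{kn}2}\la2^j(t-1)\ra^{-n}$ to $m_j(t)$. If $k<j$, we integrate by parts $2n$ times in the convolution and bound its contribution by
$$
2^{-2n(j-k)}2^{-\frac{kn}2}\la2^k(t-1)\ra^{-n}\leq2^{-n(j-k)}2^{-\frac{kn}2}\la2^j(t-1)\ra^{-n}.
$$
Summing in $k$ gives \eqref{LP}.

We now subtract the values at $t=1$. Since $m(1)=0$,
$$
c_j:=\sum_{i\leq j}m_i(1)=-\sum_{i>j}m_i(1)=O\big(2^{-\frac{jn}2}\big).
$$
Define
$$
\zeta_j(t)=\frac{\psi(2^j(t-1))+\psi(2^j(t+1))}{1+\psi(2^{j+1})},\qquad\tilde m_j=m_j-c_j\zeta_j+c_{j-1}\zeta_{j-1},
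$$
with $c_{-1}=0$. The added terms telescope, so $\sum_j\tilde m_j=m$. Each $\tilde m_j$ is even, has the stated Fourier support, and satisfies \eqref{LP}. Because $\zeta_j(1)=1$, we have $\tilde m_j(1)=0$. Bernstein's inequality gives $\|\tilde m_j'\|_\infty\les2^j2^{-\frac{jn}2}$, and therefore $|\tilde m_j(t)|\les2^{-\frac{jn}2}2^j|t-1|$. Together with \eqref{LP}, this is \eqref{mj}.
\end{proof}

\begin{lemma}\label{lem:cap}
Suppose that $w=Pw$ is in the domain of $H$, $\|w\|_2=1$, and $\|(H-\lambda^2)w\|_2\leq\eps\leq1$ for some $\lambda\geq3$. Then $\mu\geq\frac1{8\eps}$ at some point within $2\eps$ of $\lambda$. For the metric \eqref{cap}, there are $c,C>0$ such that $\sup_{[\Lambda-C,\Lambda]}\mu\geq e^{c\Lambda}$ for all large $\Lambda$. In particular $a=\infty$ for this metric.
\end{lemma}

\begin{proof}
We have $\|(\sqrt H-\lambda)w\|_2\leq\eps$. By Chebyshev's inequality,
$$
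\frac34\leq\int_{\lambda-2\eps}^{\lambda+2\eps}\la E(\tau)w,w\ra\,d\tau\leq\int_{\lambda-2\eps}^{\lambda+2\eps}\mu(\tau)\,d\tau,
$$
which gives the first claim.

For the metric \eqref{cap}, the region $t<\frac{3\pi}4$ is a cap in the unit sphere $S^n\subset\R^{n+1}$, with $x_{n+1}=\cos t$. The spherical harmonic $(x_1+ix_2)^k$ has eigenvalue $\lambda_k^2=k(k+n-1)$. It is bounded by $(\sin t)^k$, and its $L^2$ norm on the hemisphere $t\leq\frac\pi2$ is comparable to $k^{-\frac{n-1}4}$. Multiply it by a smooth function of $t$ that equals $1$ for $t\leq\frac{5\pi}8$ and is supported in $t<\frac{3\pi}4$, and normalize in $L^2$. The resulting function $w_k$ satisfies $\|(H-\lambda_k^2)w_k\|_2\les e^{-ck}$, because $\sin t\leq\sin\frac{5\pi}8<1$ where the cut-off is not constant.

The rescaling in Section~\ref{sec:res} multiplies all $\lambda_k$ by a fixed constant, and places the cap in $M_1$. Since the gaps $\lambda_{k+1}-\lambda_k$ are bounded, the second claim follows from the first.
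\end{proof}

\end{document}
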